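\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cF{\mathcal{F}}
\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\one{{\bf 1}}
\def\bx{{\bf x}}
\def\prf{\noindent{\bf Proof~: }}
\def\qed{\hspace{.1in}{\bf QED}}

\begin{document}
\title{A short proof of the limit set theorem for non homogeneous
self interacting random processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bena\"{\i}m and Raimond showed that the empirical averages of a finite state
process driven by slowly varying, possibly degenerating, random Markov matrices
accumulate on an internally chain transitive set of a differential inclusion.
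This note gives a short self-contained proof. The probabilistic part comes down
to one product having expectation one, and the deterministic part to a limit of
difference quotients. No concentration inequality, martingale convergence
theorem or result on stochastic approximation is used. The argument also
requires a weaker growth condition than the original one.

\paragraph{Keywords:} Self interacting processes, Strong law of large numbers,
Poisson equation, Differential inclusions, Chain transitivity.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Fix a finite set $E$, a compact convex set $\Sigma \subset \RR^d$ and a
probability space $(\Omega,\cF,\P)$ with a filtration $(\cF_n)_{n \geq 0}$.
At each time $n$ we are given three $\cF_n$-measurable random variables: a
{\em state} $X_n \in E$, an {\em observation} $V_n \in \Sigma$, and a Markov
matrix $M_n$ on $E$ which governs the next move, in the sense that
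\begin{equation}
\label{eq:markov}
\P(X_{n+1} = y \,|\, \cF_n) = M_n(X_n,y), \qquad y \in E.
\end{equation}
The problem is to describe the limit points of
$$v_n = \frac{1}{n} \sum_{k=1}^n V_k.$$

When $M_n$ is an irreducible matrix depending regularly on $v_n$, this is the
domain of the ODE method of Ljung (1977) and Kushner and Clark (1978), in the
form given to it by M\'etivier and Priouret (1987). Bena\"{\i}m and Raimond
(2008, Theorem 2.6) allow $M_n$ to depend on the whole past and to degenerate as
$n \to \infty$. They prove that the limit set of $(v_n)$ is internally chain
transitive for a differential inclusion, and they apply this to simulated
annealing, vertex reinforced random walks and fictitious play.

Their proof views $(v_n)$ as a stochastic approximation and splits its noise
into six terms, each of which is bounded uniformly over moving time windows. Two
of the terms are martingales, treated by Doob's convergence theorem and by an
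exponential maximal inequality. The conclusion is then drawn from an adaptation
of the theory of perturbed solutions and asymptotic pseudotrajectories of
Bena\"{\i}m, Hofbauer and Sorin (2005); see Faure and Roth (2010) for this
adaptation, and Goebel and Teel (2026) for a recent extension of the theory.
Additive splitting is still the usual way to handle such noise (Prado and
Rosales (2026)). A particularly economical version, with three terms, is given by
Laitinen and Vihola (2024), after Andrieu and Moulines (2006), for kernels that
mix at a uniform rate. It relies on an $L^2$ bound which is not available here.

The proof given below starts from the definitions and has two steps. Write
$\theta_n$ for the mean of the next observation under the invariant probability
of $M_n$.
\begin{description}
\item[(a)] We show that $v_n - \frac1n \sum_{k<n} \theta_k \to 0$. The noise is
not split. We form a product $Z_n$ whose factors have conditional mean one, so
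that $Z_n \leq n^2$ eventually. Shifting its denominators by one index shows
that $\log Z_n / \log n$ is, up to $o(1)$, an arbitrary multiple of the
difference to be estimated.
\item[(b)] Because of (a), $v_n$ can be replaced by the running mean of
$(\theta_k)$. In logarithmic time this mean solves $\dot w = -w + \theta$
exactly, with neither noise nor discretization error, and chains are obtained by
cutting this curve into pieces.
\end{description}
No variance is estimated in (a). For this reason the original condition
$|Q_n|^2 \log(n)/n \to 0$ on the pseudo inverse $Q_n$ of $M_n$ is only needed
without the square.

Several ideas are borrowed. The corrector $M_nQ_n\hat V_n$ used in (a) is the one
of Bena\"{\i}m and Raimond (2008), and comes from the Poisson equation method of
M\'etivier and Priouret (1987). The product is a time dependent relative of the
functional $\prod_k u(X_{k+1})/Mu(X_k)$ of Donsker and Varadhan (1975), and
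deducing strong laws from products with mean one is a familiar device (Shafer
and Vovk (2001), Liu and Wang (2002)). Wang, Chong and Kulkarni (1997) showed
that noise conditions in stochastic approximation can be expressed through
averages. Step (b) combines a classical closure argument for differential
inclusions (see Filippov (1988)) with the construction of chains along an
approximate trajectory, as in Bena\"{\i}m and Hirsch (1996) and Bena\"{\i}m,
Hofbauer and Sorin (2005). What appears to be new is the use of the shifted
product for degenerating matrices, and the resulting route to the theorem.

\subsection*{Outline of contents}
The theorem is stated in section \ref{sec:notation}. Section \ref{sec:example}
illustrates the growth condition on a two state chain and is not needed later.
Section \ref{sec:proof} contains the entire proof.

\section{Notation, hypotheses and statement of the theorem}
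\label{sec:notation}
We write $\|\cdot\|$ for the Euclidean norm, $D$ for the diameter of $\Sigma$,
and $|\cdot|$ for the largest absolute value of an entry of a vector or matrix.
Matrices and measures act on scalar or vector valued functions by
$Mf(x) = \sum_y M(x,y)f(y)$ and $\mu f = \sum_y \mu(y)f(y)$.

A Markov matrix with a single recurrent class is called {\em indecomposable}.
If $M_n$ is indecomposable, let $\pi_n$ be its invariant probability, $\Pi_n$
the matrix whose rows all equal $\pi_n$, and $Q_n$ its {\em pseudo inverse},
determined by $Q_n\one = 0$ and
\begin{equation}
\label{eq:poisson}
(I-M_n)Q_n = Q_n(I-M_n) = I - \Pi_n.
\end{equation}
These objects are $\cF_n$-measurable. Finally, $\hat V_n : E \to \Sigma$ denotes
an $\cF_n$-measurable map such that
\begin{equation}
\label{eq:vhat}
\E(V_{n+1}\one_{X_{n+1}=x} \,|\, \cF_n) = M_n(X_n,x)\hat V_n(x), \qquad x \in E.
\end{equation}

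\begin{hypothesis}
\label{hyp:1}
With probability one, every $M_n$ is indecomposable and, as $n \to \infty$,
\begin{description}
\item[(i)] $|Q_n| \log(n)/n \to 0$,
\item[(ii)] $|Q_{n+1}-Q_n| \to 0$,
\item[(iii)] $|\pi_{n+1}-\pi_n| \to 0$.
\end{description}
\end{hypothesis}

\begin{hypothesis}
\label{hyp:2}
With probability one, $M_{n+1}Q_{n+1}(\hat V_{n+1}-\hat V_n) \to 0$.
\end{hypothesis}

\begin{remark}
\label{rem:weaker}
{\rm These are the hypotheses of Bena\"{\i}m and Raimond (2008), except that they
have $|Q_n|^2$ in place of $|Q_n|$ in (i). Their condition implies (i) because
$|Q_n| \leq 1 + |Q_n|^2$.}
\end{remark}

\subsection{The limiting differential inclusion}
Set
$$\theta_n = \pi_n \hat V_n \in \Sigma, \qquad
\bar\theta_n = \frac1n \sum_{k=0}^{n-1} \theta_k.$$

\begin{definition}
\label{def:adapted}
A closed set $C \subset \Sigma\times\Sigma$ is an {\em adapted graph} when
\begin{description}
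\item[(i)] each fibre $C(u) = \{z : (u,z) \in C\}$, $u \in \Sigma$, is nonempty
and convex;
\item[(ii)] $C$ contains the limit points of every sequence $(z_n)$ such that
$z_n$ lies in the support of the law of $(v_n,\theta_n)$ for each $n$.
\end{description}
\end{definition}

By a {\em solution} of
\begin{equation}
\label{eq:inclusion}
\dot v \in -v + C(v)
\end{equation}
we mean an absolutely continuous curve $\bx : \RR \to \Sigma$ with
$\dot\bx(t)+\bx(t) \in C(\bx(t))$ for almost all $t$.

\begin{definition}
\label{def:ict}
A nonempty compact set $A \subset \Sigma$ is {\em internally chain transitive}
for (\ref{eq:inclusion}) if, given $x,y \in A$ and $\varepsilon,T>0$, one can find
solutions $\bx_1,\ldots,\bx_m$ and times $t_1,\ldots,t_m > T$ with
$\bx_i([0,t_i]) \subset A$ for all $i$, and with all the distances
$$\|x-\bx_1(0)\|, \qquad \|\bx_i(t_i)-\bx_{i+1}(0)\| \quad (1 \leq i<m), \qquad
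\|\bx_m(t_m)-y\|$$
at most $\varepsilon$.
\end{definition}

The {\em limit set} $L$ of $(v_n)$ is the set of its subsequential limits. It is
nonempty and compact. By Remark \ref{rem:weaker}, the following statement
contains Theorem 2.6 of Bena\"{\i}m and Raimond (2008).

\begin{theorem}
\label{th:main}
Under hypotheses \ref{hyp:1} and \ref{hyp:2}, and for any adapted graph $C$, the
set $L$ is almost surely internally chain transitive for (\ref{eq:inclusion}).
\end{theorem}

\section{An illustration of hypothesis \ref{hyp:1}}
\label{sec:example}
Consider the coin turning chain studied by Engl\"ander and Volkov (2018). Here
$E=\{-1,1\}$, $\Sigma=[-1,1]$, $V_n=X_n$, and $M_n(x,-x)=p_n>0$ is deterministic.
One finds
$$\hat V_n(x)=x, \qquad \pi_n = (1/2,1/2), \qquad \theta_n=0, \qquad
Q_n=\frac{I-\Pi_n}{2p_n},$$
and $C=\Sigma\times\{0\}$ is adapted. The only solution of $\dot v=-v$ that is
bounded on $\RR$ is $0$, so the conclusion of Theorem \ref{th:main} reads
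$v_n \to 0$.

If $p_n=(n+1)^{-\gamma}$ with $\gamma \geq 0$, both hypotheses hold whenever
$\gamma<1$, whereas the condition with the square requires $\gamma<1/2$.

If $p_n=\log\log(n)/n$ for large $n$, every assumption holds except hypothesis
\ref{hyp:1} (i), and the conclusion is false. Indeed the events
$\{X_{2^j}=X_{2^j+1}=\cdots=X_{2^{j+1}}\}$ are independent, with probabilities
$j^{-\log 2+o(1)}$. As $\log 2<1$, almost surely infinitely many of them occur,
and each one forces $|2v_{2^{j+1}}-v_{2^j}|=1$.

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}
We begin with a statement about deterministic sequences.

\begin{proposition}
\label{th:det}
Let $C \subset \Sigma\times\Sigma$ be closed with nonempty convex fibres, and let
$(v_n)$, $(\theta_n)$ be sequences in $\Sigma$ such that
\begin{description}
\item[(i)] all limit points of $(v_n,\theta_n)$ belong to $C$,
\item[(ii)] $v_n-\bar\theta_n \to 0$.
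\end{description}
Then the limit set $L$ of $(v_n)$ is internally chain transitive for
(\ref{eq:inclusion}).
\end{proposition}
\prf For $t \in \RR$, put
$$w(t)=e^{-t}\int_0^{e^t}\theta_{\lfloor r\rfloor}\,dr \in \Sigma.$$
Away from the points $\log n$ we have $\dot w(t)=\theta_{\lfloor e^t\rfloor}-w(t)$,
so $w$ is $D$-Lipschitz. Since $w(\log n)=\bar\theta_n$, (ii) gives
\begin{equation}
\label{eq:close}
w(\log r)-v_{\lfloor r\rfloor} \to 0 \qquad (r \to \infty).
\end{equation}
In particular $L$ is the set of limit points of $w$ at $+\infty$.

\medskip
\noindent{\em Claim. If $s_j \to \infty$, a subsequence of $w(s_j+\cdot)$
converges locally uniformly on $\RR$ to a solution with values in $L$.}

\smallskip
By the Arzel\`a--Ascoli theorem we may assume that $w(s_j+\cdot)$ converges
locally uniformly. The limit $\bx$ takes its values in $L$ and is Lipschitz,
hence differentiable almost everywhere. Fix a point of differentiability $t$
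and $\delta>0$. Let $K$ be the closed $\delta$-neighborhood of $C(\bx(t))$, which
is convex. There is $\rho>0$ such that
$$n \geq 1/\rho \ \mbox{ and } \ \|v_n-\bx(t)\| \leq \rho
\quad \Longrightarrow \quad \theta_n \in K,$$
for otherwise $(v_n,\theta_n)$ would have a limit point $(\bx(t),z)$ with
$z \notin C(\bx(t))$.

Take $u>0$ with $Du<\rho$, and let $I_j=[e^{s_j+t},e^{s_j+t+u}]$. By
(\ref{eq:close}) and the Lipschitz bound,
$\sup_{r \in I_j}\|v_{\lfloor r\rfloor}-\bx(t)\| \leq Du+o(1)$ as $j \to \infty$.
So for large $j$ we have $\theta_{\lfloor r\rfloor} \in K$ throughout $I_j$, and
$$\frac{e^u\,w(s_j+t+u)-w(s_j+t)}{e^u-1}
=\frac{1}{\mathrm{length}(I_j)}\int_{I_j}\theta_{\lfloor r\rfloor}\,dr \in K.$$
Letting $j \to \infty$ and then $u \to 0$ yields $\dot\bx(t)+\bx(t) \in K$. Since
$\delta$ is arbitrary and $C(\bx(t))$ is closed, the claim is proved.

\medskip
Now let $x,y \in L$ and $\varepsilon,T>0$. There is $s_*$ such that, for each
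$s \geq s_*$, the curve $w(s+\cdot)$ stays on $[0,2T]$ within $\varepsilon/2$ of
some solution with values in $L$. Indeed, a sequence of exceptions
$s_j \to \infty$ would contradict the claim. Choose $a \geq s_*$ and $b>a+T$ with
$\|w(a)-x\| \leq \varepsilon/2$ and $\|w(b)-y\| \leq \varepsilon/2$. By repeated
halving, cut $[a,b]$ into intervals of equal length in $(T,2T]$, and replace $w$
on each of them by such a solution. By the triangle inequality these solutions
satisfy Definition \ref{def:ict}. \qed

\medskip
We return to the random process. Almost surely $(v_n,\theta_n)$ lies in the
support of its law for every $n$, so condition (i) of Proposition \ref{th:det}
holds when $C$ is adapted. The next lemma provides condition (ii), and thereby
proves Theorem \ref{th:main}.

\begin{lemma}
\label{th:lln}
Hypotheses \ref{hyp:1} and \ref{hyp:2} imply that $v_n-\bar\theta_n \to 0$ almost
surely.
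\end{lemma}
\prf Arguing one coordinate at a time, we may suppose $d=1$. Set
$$h_k=M_kQ_k\hat V_k, \qquad \eta_k=h_k(X_k), \qquad
\xi_{k+1}=V_{k+1}-\theta_k+h_k(X_{k+1}).$$
Both $|\eta_k|$ and $|\xi_{k+1}|$ are at most $b_k=D+|h_k|$, which is
$\cF_k$-measurable and $O(1+|Q_k|)$. In particular the conditional mean of
$\xi_{k+1}$ given $\cF_k$ is well defined.

The proof rests on two facts: $\eta_k$ is the conditional mean of $\xi_{k+1}$,
and it is within bounded distance of $\xi_k$. By (\ref{eq:poisson}),
$M_kQ_k=Q_k-I+\Pi_k$, so that $\hat V_k-\theta_k+h_k=Q_k\hat V_k$. Hence
(\ref{eq:markov}) and (\ref{eq:vhat}) give
\begin{equation}
\label{eq:mean}
\E(\xi_{k+1}\,|\,\cF_k)=M_k(\hat V_k-\theta_k+h_k)(X_k)=\eta_k.
\end{equation}
The same matrix identity gives
$$h_{k+1}-h_k=M_{k+1}Q_{k+1}(\hat V_{k+1}-\hat V_k)
+(Q_{k+1}-Q_k+\Pi_{k+1}-\Pi_k)\hat V_k,$$
which tends to $0$ by hypotheses \ref{hyp:2} and \ref{hyp:1} (ii), (iii). Thus,
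almost surely,
\begin{equation}
\label{eq:shift}
\xi_k-\eta_k=V_k-\theta_{k-1}+o(1).
\end{equation}

Fix $c \in \ZZ$, let $\lambda_n=c\log(n)/n$, and define
$$Z_n=\prod_{k=0}^{n-1}\frac{1+\lambda_n\xi_{k+1}}{1+\lambda_n\eta_k},$$
where the factor of index $k$ is replaced by $1$ on the $\cF_k$-measurable event
$\{|\lambda_n|b_k>1/2\}$. This factor is $\cF_{k+1}$-measurable, lies in $[1/3,3]$,
and by (\ref{eq:mean}) has conditional mean $1$ given $\cF_k$. Therefore
$\E Z_n=1$. So $\sum_n Z_n/n^2$ has finite expectation, and almost surely
\begin{equation}
\label{eq:upper}
Z_n \leq n^2 \quad \mbox{for all large } n.
\end{equation}

The rest of the argument is pathwise. By hypothesis \ref{hyp:1} (i),
$b_k=o(k/\log k)$. Since $k/\log k$ increases to infinity for $k \geq 3$,
$$\delta_n=|\lambda_n|\max_{k \leq n}b_k \to 0.$$
For large $n$, then, no factor is replaced, and shifting the denominators gives
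$$Z_n=\frac{1+\lambda_n\eta_n}{1+\lambda_n\eta_0}\,
\prod_{k=1}^{n}\frac{1+\lambda_n\xi_k}{1+\lambda_n\eta_k}.$$
The first fraction lies in $[1/3,3]$. By the mean value theorem, uniformly in
$1 \leq k \leq n$,
$$\log(1+\lambda_n\xi_k)-\log(1+\lambda_n\eta_k)
=\lambda_n(\xi_k-\eta_k)(1+O(\delta_n)).$$
By (\ref{eq:shift}), the differences $\xi_k-\eta_k$ are bounded, and their sum
over $1 \leq k \leq n$ is $n(v_n-\bar\theta_n)+o(n)$. Consequently
\begin{equation}
\label{eq:log}
\log Z_n=\big(c\,(v_n-\bar\theta_n)+o(1)\big)\log n.
\end{equation}
Comparing with (\ref{eq:upper}), we get $\limsup_n c\,(v_n-\bar\theta_n) \leq 2$.
Almost surely this holds for all $c \in \ZZ$ at once, and letting
$c \to \pm\infty$ proves the lemma. \qed

\begin{remark}
{\rm Hypothesis \ref{hyp:1} (i) can be relaxed further to
$|Q_n|=o(n/\log\log n)$. Take $\lambda_n=c\log\log(n)/n$, so that (\ref{eq:log})
holds with $\log\log n$ in place of $\log n$. Along
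$n_j=\lceil e^{\sqrt j}\rceil$ the series $\sum_j(\log n_j)^{-3}$ converges, so
(\ref{eq:upper}) can be replaced by $Z_{n_j} \leq (\log n_j)^3$ for large $j$. It
follows as above that $v_{n_j}-\bar\theta_{n_j} \to 0$. This extends to the whole
sequence because $n_{j+1}/n_j \to 1$ and $n(v_n-\bar\theta_n)$ has bounded
increments. The second example of section \ref{sec:example} shows that
$|Q_n|=O(n/\log\log n)$ is not enough.}
\end{remark}

\end{document}
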